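\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\LP}{\mathrm{LP}}

\title{A $\bigl(\frac d4+\mathcal O(\log d)\bigr)$-Approximation Algorithm for the
Maximum Weight Independent Set Problem in $d$-Claw Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well a maximum weight independent set in a $d$-claw free graph can be
approximated in polynomial time when $d$ is fixed. Neuwohner (2021) was the first to
obtain a ratio below $\frac d2$. For large $d$, the best known ratio is now
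$\frac d4+\mathcal O(d\log\log d/\log d)$, and $\frac d4+\mathcal O(\sqrt d)$ for unit
weights, both due to Hajiaghayi and Mittal (2026). For all $d\ge2$ and $\epsilon>0$, we
give a deterministic polynomial time algorithm for arbitrary weights with ratio
$\rho_d+\epsilon$, where
\[
\rho_d=\frac{y^2}{2y-1}\le\frac d4+\frac{1+\ln d}{2}
\]
and $y\ge1$ solves $y-\ln y=\frac d2$. The excess over the leading term $\frac d4$, which
is optimal unless $\mathrm{NP}\subseteq\mathrm{BPP}$, thus drops from almost linear to
logarithmic. Already for $d\ge7$, our ratio is below $\frac{d-1}{2}$, the limit of local
search with improvements of constant size. We also obtain a
$(\rho_{k+1}+\epsilon)$-approximation for weighted $k$-Set Packing. For $k\ge17$, this is
smaller than the ratio $\frac{k+1}{3}$ that local search attains for unit weights.
\end{abstract}

\section{Introduction}

A \emph{$d$-claw} is a copy of the star $K_{1,d}$, and its $d$ leaves are called
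\emph{talons}. A graph is \emph{$d$-claw free} if it has no induced $d$-claw. In the
Maximum Weight Independent Set Problem (MWIS), we are given a graph $G=(V,E)$ with weights
$w:V\to\mathbb Q_{>0}$ and look for a heaviest set of pairwise non-adjacent vertices. The
restriction to $d$-claw free graphs is solvable in polynomial time for $d\le3$
\cite{Minty,NT} and NP-hard for $d\ge4$. Its best-known special case is weighted $k$-Set
Packing, which asks for a heaviest disjoint sub-collection of a family of sets of size at
most $k$. Joining two sets whenever they intersect produces a $(k+1)$-claw free
\emph{conflict graph} whose independent sets are exactly the packings.

For unit weights, Hurkens and Schrijver \cite{HS} showed that local improvements of
constant size give a ratio of $\frac{d-1}{2}+\epsilon$, and that they cannot beat
$\frac{d-1}{2}$. Improvements of logarithmic size lead to $\frac d3+\epsilon$ in
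quasi-polynomial time \cite{CGM}. For $k$-Set Packing, the corresponding ratio
$\frac{k+1}{3}+\epsilon$ can be reached in polynomial time \cite{Cygan,FY}.

For general weights, Chandra and Halld\'orsson \cite{CH} obtained $\frac{2d}{3}+\epsilon$,
and Berman \cite{Berman} obtained $\frac d2+\epsilon$ by local search on the squared
weights. Two decades later, Neuwohner \cite{N21} proved that larger improvements give
$\frac d2-\frac{1}{63{,}700{,}992}+\epsilon$, and asked how close one can get to
$\frac{d-1}{2}$. Thiery and Ward \cite{TW} reached $1.786$ for $d=4$ and
$\frac d2-\frac13+o(1)$ for growing $d$. After further progress in \cite{Thiery,TX}, the
ratio for $d=4$ now stands at $\frac32+\epsilon$ \cite{WYY}. For weighted $k$-Set Packing,
Neuwohner achieved $\frac k2+o(1)$ \cite{N22} and then a leading coefficient of $0.4986$
\cite{N23}. Singer and Thiery \cite{ST} lowered this coefficient to about $0.4621$, and
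Taziki and Zenklusen \cite{TZ} to about $0.4226$.

The strongest result for large $d$, and the closest to ours, is due to Hajiaghayi and
Mittal \cite[Theorem~6.1]{HM}; see also \cite{Almost} for contemporaneous work on weighted
$k$-Set Packing. They approximate the MWIS in $d$-claw free graphs within
\[
\frac d4+\mathcal O\Bigl(\frac{d\log\log d}{\log d}\Bigr),
\qquad\text{and within}\qquad
\frac d4+\mathcal O(\sqrt d)\quad\text{for unit weights.}
\]
The coefficient $\frac14$ is best possible. Building on work of Lee and Manurangsi
\cite{LM}, Minzer and Zheng \cite{MZ} showed that for every $\eta>0$ and all large $d$, a
ratio of $(\frac14-\eta)d$ is NP-hard under randomized reductions.

The algorithm of \cite{HM} rounds a fractional solution which, on the neighborhood of each
small independent set, is a convex combination of independent sets. It repeatedly selects
a small independent set and deletes its neighborhood, measuring the damage by a quadratic
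potential. The two error terms have different origins. The potential contains one global
penalty parameter, and balancing it costs $\sqrt d$. The larger error arises because
weights have to be rounded and treated in classes.

In this paper, we remove both losses and prove a ratio of $\rho_d+\epsilon$ with
$\rho_d\le\frac d4+\frac{1+\ln d}{2}$ (Theorem~\ref{thm:main}). This improves on both
bounds of \cite{HM}. To our knowledge, it is the best polynomial time guarantee for every
$d\ge7$; see Table~\ref{tab:values}. We claim no record for $d\le6$. For $d=4$, the
algorithm of \cite{WYY} is better. For $d=5,6$, our ratio is below that of \cite{TW}, but
above the value $\frac{d-1}{2}$ that a sharper analysis of local search may reach
(cf.~\cite{Thiery}).

\begin{table}[t]
\centering
\begin{tabular}{lccccccc}
\toprule
$d$ & 7 & 8 & 9 & 10 & 11 & 18 & 100\\
\midrule
Neuwohner \cite{N21} (rounded) & 3.5 & 4 & 4.5 & 5 & 5.5 & 9 & 50\\
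Thiery and Ward \cite{TW} & 3.219 & 3.711 & 4.206 & 4.701 & 5.198 & -- & --\\
Local search limit $(d-1)/2$ & 3 & 3.5 & 4 & 4.5 & 5 & 8.5 & 49.5\\
$\rho_d$ (rounded up) & 2.846 & 3.149 & 3.446 & 3.738 & 4.027 & 5.980 & 27.247\\
\bottomrule
\end{tabular}
\caption{Ratios for the MWIS in $d$-claw free graphs. Dashes mark values that are not
tabulated in \cite{TW}.}\label{tab:values}
\end{table}

Several ingredients are taken from Hajiaghayi and Mittal: the relaxation, the scheme of
selecting sets and deleting their neighborhoods, and the idea of comparing a candidate set
with a larger one sampled inside its neighborhood. They also obtain the constant $\frac14$
from this comparison through the AM--GM inequality. Our contribution is a different
potential, together with a selection rule adapted to it. Each vertex is valued by a convex
function of its own fractional degree, in the tradition of the degree sequence bounds of
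Caro \cite{Caro}, Wei \cite{Wei} and Shearer \cite{Shearer91}. As in \cite{Shearer83}, the
function is determined by a differential equation. Its derivative defines a \emph{price}
for each vertex, and we select sets whose neighborhood has the lowest price per unit of
weight gained. The analysis then reduces to one inequality per deleted vertex, in which
the weight of that vertex is a common factor. This is why weights cause no loss.

Section~\ref{sec:prelim} recalls the relaxation and the facts about it that we need.
Section~\ref{sec:main} presents the algorithm and its analysis.
Section~\ref{sec:remarks} discusses how much room for improvement remains. Proofs that do
not appear in the main part are given in full in the appendices.

\section{Preliminaries}\label{sec:prelim}

Throughout, $d\ge2$ is a constant, $G=(V,E)$ is a $d$-claw free graph with weights
$w:V\to\mathbb Q_{>0}$, and $A^*$ is an independent set of maximum weight.

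\begin{definition}[neighborhood \cite{Berman}]
For $T,U\subseteq V$, let $N(T,U)$ consist of those vertices of $U$ that belong to $T$ or
are adjacent to a vertex of $T$. We abbreviate $N(\{v\},U)$ to $N(v,U)$.
\end{definition}

\begin{notation}
For a real-valued function $g$ on a set of vertices and a subset $U$ of its domain, we
put $g(U):=\sum_{v\in U}g(v)$.
\end{notation}

Claw freeness enters only through the following standard fact.

\begin{proposition}\label{prop:size}
For every $T\subseteq V$, each independent set $Q\subseteq N(T,V)$ satisfies
$|Q|\le(d-1)\cdot|T|$.
\end{proposition}

\begin{definition}[neighborhood relaxation \cite{HM}]
Let $p\ge1$ be an integer. A vector $x\in[0,1]^V$ is \emph{feasible for $\LP(p)$} if for
every independent set $T$ with $1\le|T|\le p$, there is a probability distribution
$\lambda_T$ on the independent subsets of $N(T,V)$ such that
\[
\Pr_{Q\sim\lambda_T}[v\in Q]=x(v)\qquad\text{for all }v\in N(T,V).
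\]
The objective of $\LP(p)$ is to maximize $\sum_{v\in V}w(v)x(v)$.
\end{definition}

\begin{lemma}[\cite{HM}]\label{lem:lp}
For fixed $d$ and $p$, a rational optimum solution of $\LP(p)$ can be computed in
polynomial time, and its value is at least $w(A^*)$. Every feasible $x$ satisfies
$x(N(v,V))\le d-1$ for all $v\in V$.
\end{lemma}

The next lemma is a version, for arbitrary vertex prices, of the sampling argument of
\cite{HM}. It says that if every small independent set has an expensive neighborhood, then
so does the part of $x$ that surrounds a small independent set.

\begin{lemma}\label{lem:sample}
Let $x$ be feasible for $\LP(p)$, let $T\subseteq U\subseteq V$ with $T$ independent and
$1\le|T|\le p$, and put $S:=N(T,U)$. Let $c:U\to\mathbb R_{\ge0}$ and $\sigma\ge0$ be such
that $c(N(Q,U))\ge\sigma\cdot w(Q)$ for every independent $Q\subseteq U$ with
$|Q|\le(d-1)\cdot|T|$. Then
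\[
\sigma\cdot\sum_{v\in S}w(v)x(v)\le\sum_{u\in U}c(u)\cdot\min\{1,x(N(u,S))\}.
\]
\end{lemma}

These three statements are proved in Appendix~\ref{app:prelim}.

\section{Lowering the Approximation Factor}\label{sec:main}

\subsection{The Rounding Algorithm}

We begin with the functions that determine the value and the price of a vertex. The map
\[
\varphi(z):=\frac2z+2\ln z-1\qquad(0<z\le1)
\]
has derivative $-2(1-z)/z^2$, satisfies $\varphi(1)=1$, and tends to infinity as $z\to0$.
It is therefore a decreasing bijection from $(0,1]$ onto $[1,\infty)$.

\begin{definition}[$\beta$, $f$ and $\rho_d$]\label{def:f}
For $t\ge0$, let
\[
\beta(t):=\begin{cases}1&\text{if }t\le1,\\ \varphi^{-1}(t)&\text{if }t>1,\end{cases}
\qquad\qquad
f(t):=2\beta(t)-\beta(t)^2\cdot\min\{1,t\}.
\]
Moreover, let $\rho_d:=y^2/(2y-1)$, where $y$ is the unique solution of
$y-\ln y=\frac d2$ in $[1,\infty)$.
\end{definition}

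The following two propositions are verified in Appendix~\ref{app:functions}.

\begin{proposition}\label{prop:f}
The function $\beta$ is continuous, positive and non-increasing. Furthermore:
\begin{enumerate}
\item[(i)] $f$ is differentiable with $f'=-\beta^2$. In particular, $f$ is decreasing and
convex.
\item[(ii)] $t\cdot\beta(t)^2\le1$ for all $t\ge0$.
\item[(iii)] $f(d-1)=1/\rho_d$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:rho}
For all $d\ge2$, we have $\rho_d\le d$ and $\rho_d\le\frac d4+\frac{1+\ln d}{2}$.
Moreover, $\rho_d<\frac{d-1}{2}$ for $d\ge7$, and $\rho_d<\frac d3$ for $d\ge18$.
\end{proposition}

The algorithm has an integer parameter $\ell\ge1$ that controls its accuracy. To keep all
computations rational, we fix a step function $b$ on $[0,d-1]$ with finitely many rational
breakpoints and rational values such that
\begin{equation}\label{eq:b}
0<b(t)\le\beta(t)\le b(t)+\frac1{2\ell}\qquad\text{for all }t\in[0,d-1].
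\end{equation}
Such a function exists because $\beta$ is positive and continuous on this compact
interval. It depends only on $d$ and $\ell$.

Algorithm~\ref{alg:main} solves the relaxation once and never changes its solution $x$.
It maintains an independent set $A$ and a set $U$ of vertices that are still available.

\begin{definition}[mass, degree and price]\label{def:price}
Let $x$ be feasible for the relaxation. The \emph{mass} of $v\in V$ is
$\mu(v):=w(v)x(v)$. For $v\in U\subseteq V$, the \emph{degree} and the \emph{price} of $v$
in $U$ are
\[
\deg_U(v):=x(N(v,U))\qquad\text{and}\qquad c_U(v):=\mu(v)\cdot b(\deg_U(v))^2 .
\]
\end{definition}

All degrees lie in $[0,d-1]$ by Lemma~\ref{lem:lp}, so prices are well defined.

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{a $d$-claw free graph $G=(V,E)$ with weights $w:V\to\mathbb Q_{>0}$}
\KwOut{an independent set $A$}
$x\gets$ an optimum solution of $\LP\bigl((d-1)^{\ell-1}\bigr)$\;
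$A\gets\emptyset$,\quad $U\gets\{v\in V:x(v)>0\}$\;
\While{$U\ne\emptyset$}{
  \For{$i=0,\dots,\ell$}{
    among the independent sets $T\subseteq U$ with $1\le|T|\le(d-1)^i$, let $T_i$
    minimize $c_U(N(T,U))/w(T)$, and let $\sigma_i$ be the minimum\;
  }
  choose $j\in\{0,\dots,\ell-1\}$ minimizing $\sigma_j-\sigma_{j+1}$\;
  $A\gets A\cup T_j$,\quad $U\gets U\setminus N(T_j,U)$\;
}
\Return $A$\;
\caption{Rounding by degree-dependent prices}\label{alg:main}
\end{algorithm}

We can now state our main result.

\begin{theorem}\label{thm:main}
For all fixed $d\ge2$ and $\ell\ge1$, Algorithm~\ref{alg:main} runs in polynomial time and
returns an independent set $A$ with
\[
w(A)\ge\Bigl(\frac1{\rho_d}-\frac2\ell\Bigr)\cdot w(A^*).
\]
In particular, for $0<\epsilon\le1$ and $\ell=\lceil2d(d+1)/\epsilon\rceil$,
\[
w(A^*)\le(\rho_d+\epsilon)\cdot w(A)
\le\Bigl(\frac d4+\frac{1+\ln d}{2}+\epsilon\Bigr)\cdot w(A).
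\]
\end{theorem}

Applying the theorem to conflict graphs gives the following.

\begin{corollary}
For all fixed $k\ge1$ and $\epsilon>0$, weighted $k$-Set Packing has a deterministic
polynomial time $(\rho_{k+1}+\epsilon)$-approximation algorithm.
\end{corollary}

We first check feasibility and the running time. Each iteration adds an independent subset
of $U$ to $A$ and removes this subset and all of its neighbors from $U$. Hence $A$ stays
independent, $N(A,U)$ stays empty, and there are at most $|V|$ iterations. The relaxation
has $|V|^{\mathcal O(d^\ell)}$ variables and constraints, and each iteration inspects
$|V|^{\mathcal O(d^\ell)}$ sets. Prices are computed from $w$, the fixed vector $x$ and
the constant-size table for $b$, so all numbers have polynomial encoding length. The total
running time is $|V|^{\mathcal O(d^\ell)}$ times a polynomial in the input length.

\subsection{Analysis of the Approximation Guarantee}

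We estimate the weight that can still be collected from $U$ as follows.

\begin{definition}[potential]
For $U\subseteq V$, let $\Phi(U):=\sum_{v\in U}\mu(v)\cdot f(\deg_U(v))$.
\end{definition}

Initially, the potential is at least $\mu(V)/\rho_d$, and at the end it is zero. We will
show that in each iteration, it drops by little more than the weight added to $A$.

Fix an iteration. Let $U$ be the set of available vertices at its start, and let $T_i$,
$\sigma_i$ and $j$ be as computed in it. Write
\[
S:=N(T_j,U)\qquad\text{and}\qquad U':=U\setminus S
\]
for the deleted and the surviving vertices. The first lemma says that allowing sets that
are $d-1$ times larger would hardly have lowered the price per unit of weight.

\begin{lemma}\label{lem:gap}
We have $1\ge\sigma_0\ge\sigma_1\ge\dots\ge\sigma_\ell>0$. Consequently,
$\sigma_{j+1}\ge\sigma_j-\frac1\ell$.
\end{lemma}

Deleting $S$ has two opposite effects on the potential. The terms belonging to $S$
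disappear. On the other hand, the degree of each survivor $u$ falls by $x(N(u,S))$, which
makes $u$ more valuable. The price of $u$ is a lower bound on the rate of this increase.

\begin{definition}[refund]
The \emph{refund} of the iteration is $R:=\sum_{u\in U'}c_U(u)\cdot x(N(u,S))$.
\end{definition}

\begin{lemma}\label{lem:drop}
$\Phi(U)-\Phi(U')\le\sum_{v\in S}\mu(v)\cdot f(\deg_U(v))-R$.
\end{lemma}

We therefore need the refund to be large. Consider a random independent subset of $S$
with marginals $x$. Its expected weight is $\mu(S)$, so the expected price of its
neighborhood is at least $\sigma_{j+1}\cdot\mu(S)$. Each vertex of $S$ is paid for at most
once, however many sampled vertices are adjacent to it. The rest of the price must come
from survivors, and that part is at most $R$.

\begin{lemma}\label{lem:refund}
$R\ge\sigma_{j+1}\cdot\mu(S)-\sum_{v\in S}c_U(v)\cdot\min\{1,\deg_U(v)\}$.
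\end{lemma}

Together, the last two lemmata bound the drop of the potential by a sum over $S$ alone. By
the definition of $f$, a vertex $v\in S$ of degree $t$ contributes at most
$\mu(v)\cdot(2\beta(t)-\sigma_{j+1})$. The gain $w(T_j)=c_U(S)/\sigma_j$ is also a sum over
$S$, to which $v$ contributes $\mu(v)\cdot b(t)^2/\sigma_j$. Up to the errors in
\eqref{eq:b} and Lemma~\ref{lem:gap}, the AM--GM inequality compares these two
contributions, whatever the degree and the weight of $v$.

\begin{lemma}\label{lem:step}
$\Phi(U)-\Phi(U')\le w(T_j)+\frac2\ell\cdot\mu(S)$.
\end{lemma}

Summing over all iterations gives a guarantee in terms of the individual degrees.

\begin{lemma}\label{lem:total}
The output of Algorithm~\ref{alg:main} satisfies
\[
w(A)\ge\sum_{v\in V}w(v)x(v)\cdot\Bigl(f\bigl(x(N(v,V))\bigr)-\frac2\ell\Bigr).
\]
\end{lemma}

The lemmata of this subsection are proved in Appendix~\ref{app:main}.

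\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the bounds on $w(A)$ remain to be shown. By Lemma~\ref{lem:lp} and
Proposition~\ref{prop:f}, we have $f(x(N(v,V)))\ge f(d-1)=1/\rho_d$ for all $v$, and
$\mu(V)\ge w(A^*)$. If $1/\rho_d\ge2/\ell$, the first bound follows from
Lemma~\ref{lem:total}. Otherwise it is trivial. For the stated choice of $\ell$, the
inequalities $\rho_d\le d$ and $\epsilon\le1$ give
\[
\frac2\ell\le\frac{\epsilon}{d(d+1)}\le\frac{\epsilon}{\rho_d(\rho_d+\epsilon)}
=\frac1{\rho_d}-\frac1{\rho_d+\epsilon}.
\]
Hence $w(A)\ge w(A^*)/(\rho_d+\epsilon)$. Proposition~\ref{prop:rho} yields the last
inequality of the theorem.
\end{proof}

\section{Further Remarks}\label{sec:remarks}

Our analysis compares $w(A)$ with the value of the relaxation. It therefore also shows
that the integrality gap of $\LP(p)$ is at most $\rho_d+\epsilon$ once $p$ is large enough
in terms of $d$ and $\epsilon$. No rounding procedure can do much better.

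\begin{proposition}\label{prop:gap}
For all $d\ge4$ and $p\ge1$, there is a $d$-claw free graph with unit weights on which the
value of $\LP(p)$ exceeds $\frac{d-1}{4}\cdot w(A^*)$.
\end{proposition}

For large $p$, the integrality gap is thus determined up to an additive term of
$\frac12\ln d+\frac34+\epsilon$. The logarithm has a single source, namely the price of
$S$ itself that is subtracted in Lemma~\ref{lem:refund}. It leads to the equation
$f-f'=2\sqrt{-f'}$ for $t\ge1$. Without it, the equation would be $f=2\sqrt{-f'}$, which
is solved by $4/(t+C)$ for any constant $C>0$. We do not know whether a ratio of
$\frac d4+\mathcal O(1)$ is achievable.

Two further questions remain. First, the exponent of our running time is
$d^{\mathcal O(d^2/\epsilon)}$, so the algorithm is not practical. For $k$-Set Packing,
the running time in \cite{HM} has an exponent independent of $k$, and it would be
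interesting to combine that feature with our ratio. Second, our rounding never revokes a
choice, whereas local search does so all the time. A combination of the two might give
better ratios for $d\le6$.

\appendix

\section{Proofs of the Statements on the Relaxation}\label{app:prelim}

\begin{proof}[Proof of Proposition~\ref{prop:size}]
We have $Q=\bigcup_{v\in T}N(v,Q)$. If $v\in Q$, then $N(v,Q)=\{v\}$, which has size
$1\le d-1$. If $v\notin Q$, then $N(v,Q)$ consists of pairwise non-adjacent neighbors of
$v$, and there are at most $d-1$ of these because $G$ is $d$-claw free.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lp}]
With the probabilities $\lambda_T(Q)$ as additional variables, $\LP(p)$ is a linear
program. By Proposition~\ref{prop:size}, only pairs $(T,Q)$ with $|T|\le p$ and
$|Q|\le(d-1)p$ occur. The program therefore has $|V|^{\mathcal O(dp)}$ variables and
constraints, and it can be written down and solved in polynomial time. The incidence
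vector of $A^*$ is feasible, as we may let $\lambda_T$ be concentrated on $N(T,A^*)$.
Finally, every feasible $x$ satisfies
$x(N(v,V))=\mathbb E_{Q\sim\lambda_{\{v\}}}[|Q|]\le d-1$ by Proposition~\ref{prop:size}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Draw a set from $\lambda_T$ and let $Q$ be its intersection with $U$. Then $Q$ is an
independent subset of $S$ that contains each $v\in S$ with probability $x(v)$. By
Proposition~\ref{prop:size}, $|Q|\le(d-1)\cdot|T|$. Hence
$\sigma\cdot w(Q)\le c(N(Q,U))$ for every outcome. Taking expectations gives
\[
\sigma\cdot\sum_{v\in S}w(v)x(v)\le\sum_{u\in U}c(u)\cdot\Pr[u\in N(Q,U)].
\]
A vertex $u\in U$ lies in $N(Q,U)$ if and only if $Q$ contains a vertex of $N(u,S)$. By
the union bound, this has probability at most $\min\{1,x(N(u,S))\}$.
\end{proof}

\section{Properties of Our Choice of $\beta$, $f$ and $\rho_d$}\label{app:functions}

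\begin{proof}[Proof of Proposition~\ref{prop:f}]
The claims on $\beta$ hold because $\varphi^{-1}$ is continuous, positive and decreasing,
with $\varphi^{-1}(1)=1$.

(i) On $[0,1]$, we have $f(t)=2-t$, whose derivative is $-1=-\beta(t)^2$. For $t>1$, we
have $\beta(t)<1$ and hence $\varphi'(\beta(t))\ne0$. Thus $\beta$ is differentiable at
$t$, and
\[
\beta'(t)=-\frac{\beta(t)^2}{2(1-\beta(t))},\qquad
f'(t)=2(1-\beta(t))\cdot\beta'(t)=-\beta(t)^2 .
\]
At $t=1$, the function $f$ is continuous and $f'$ tends to $-1$ from both sides, so
$f'(1)=-1$. Since $-\beta^2$ is negative and non-decreasing, $f$ is decreasing and convex.

(ii) This is clear for $t\le1$. For $t>1$, put $z:=\beta(t)$. As $\ln z\le0$, we have
$t=\varphi(z)\le\frac2z-1$, and so $tz^2\le2z-z^2\le1$.

(iii) With $y$ as in Definition~\ref{def:f}, we have $\varphi(1/y)=2(y-\ln y)-1=d-1\ge1$.
Hence $\beta(d-1)=1/y$ and $f(d-1)=\frac2y-\frac1{y^2}=\frac1{\rho_d}$.
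\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rho}]
From $\ln y\le\frac y2$ we get $\frac d2=y-\ln y\ge\frac y2$, that is, $y\le d$. Since
$2y-1\ge y$, it follows that $\rho_d\le y\le d$. Using $y=\frac d2+\ln y$ and
$1\le y\le d$, we also obtain
\[
\rho_d=\frac y2+\frac14+\frac1{4(2y-1)}\le\frac d4+\frac{\ln d}{2}+\frac12 .
\]
For the remaining claims, regard $d=2(y-\ln y)$ and $\rho_d=y^2/(2y-1)$ as functions of a
real variable $y>1$. Their derivatives are $2(y-1)/y$ and $2y(y-1)/(2y-1)^2$. So both are
increasing, and the derivative of $\rho_d$ with respect to $d$ is $y^2/(2y-1)^2$. For
$d\ge7$ we have $y>5$, because $5-\ln5<3.5$. In this range, the derivative is less than
$\frac{25}{81}<\frac13$. It therefore suffices to check $d=7$ and $d=18$:
\begin{align*}
5.2-\ln5.2>3.5\quad&\text{gives}\quad\rho_7<\frac{5.2^2}{9.4}<3,\\
11.45-\ln11.45>9\quad&\text{gives}\quad\rho_{18}<\frac{11.45^2}{21.9}<6.\qedhere
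\end{align*}
\end{proof}

\section{Proofs Deferred from the Main Part}\label{app:main}

In the first four proofs, we abbreviate $t_v:=\deg_U(v)$ for $v\in U$.

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
The family over which $\sigma_i$ is a minimum can only grow with $i$, so the sequence is
non-increasing. Every $v\in U$ has $x(v)>0$, and hence $c_U(v)>0$ by \eqref{eq:b}. As
$\emptyset\ne T_\ell\subseteq N(T_\ell,U)$, this gives $\sigma_\ell>0$.

By the definition of $\sigma_0$, every $v\in U$ satisfies
$\sigma_0\cdot w(v)\le c_U(N(v,U))$. We multiply by $x(v)$ and sum over $v\in U$. For
$u,v\in U$, the conditions $u\in N(v,U)$ and $v\in N(u,U)$ are equivalent, so
\[
\sigma_0\cdot\mu(U)\le\sum_{v\in U}x(v)\cdot c_U(N(v,U))
=\sum_{u\in U}c_U(u)\cdot t_u
\le\sum_{u\in U}\mu(u)\cdot\beta(t_u)^2\,t_u\le\mu(U),
\]
using \eqref{eq:b} and Proposition~\ref{prop:f}(ii). Since $\mu(U)>0$, we get
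$\sigma_0\le1$. The $\ell$ differences $\sigma_i-\sigma_{i+1}$ thus add up to at most $1$,
and the smallest of them is at most $\frac1\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drop}]
Let $u\in U'$. Then $\deg_{U'}(u)=t_u-x(N(u,S))$. A convex function lies above its
tangents, so Proposition~\ref{prop:f}(i) and \eqref{eq:b} give
\[
f(\deg_{U'}(u))\ge f(t_u)+\beta(t_u)^2\cdot x(N(u,S))
\ge f(t_u)+b(t_u)^2\cdot x(N(u,S)).
\]
Multiplying by $\mu(u)$ and summing over $U'$ yields
$\Phi(U')\ge\sum_{u\in U'}\mu(u)f(t_u)+R$. Subtracting this from
$\Phi(U)=\sum_{u\in U}\mu(u)f(t_u)$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refund}]
We apply Lemma~\ref{lem:sample} with $p=(d-1)^{\ell-1}$, $T=T_j$, $c=c_U$ and
$\sigma=\sigma_{j+1}$. Its hypotheses hold for the following reasons. First,
$1\le|T_j|\le(d-1)^j\le p$, because $j\le\ell-1$. Second, let $Q\subseteq U$ be
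independent with $|Q|\le(d-1)\cdot|T_j|\le(d-1)^{j+1}$. Then
$c_U(N(Q,U))\ge\sigma_{j+1}\cdot w(Q)$, by the definition of $\sigma_{j+1}$ if
$Q\ne\emptyset$, and trivially otherwise. We obtain
\[
\sigma_{j+1}\cdot\mu(S)\le\sum_{u\in U}c_U(u)\cdot\min\{1,x(N(u,S))\}.
\]
The terms with $u\in U'$ add up to at most $R$. For $u\in S$, we bound the minimum by
$\min\{1,t_u\}$, which is valid since $S\subseteq U$. Rearranging gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Lemmata~\ref{lem:drop} and~\ref{lem:refund} give
\begin{equation}\label{eq:sum}
\Phi(U)-\Phi(U')\le\sum_{v\in S}\mu(v)\cdot
\Bigl(f(t_v)+b(t_v)^2\min\{1,t_v\}-\sigma_{j+1}\Bigr).
\end{equation}
For every $t\in[0,d-1]$, we have
\begin{align*}
f(t)+b(t)^2\min\{1,t\}-\sigma_{j+1}
&\le2\beta(t)-\sigma_{j+1}
  &&\text{by \eqref{eq:b} and Definition~\ref{def:f}}\\
&\le2b(t)-\sigma_j+\frac2\ell
  &&\text{by \eqref{eq:b} and Lemma~\ref{lem:gap}}\\
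&\le\frac{b(t)^2}{\sigma_j}+\frac2\ell
  &&\text{as }(b(t)-\sigma_j)^2\ge0\text{ and }\sigma_j>0.
\end{align*}
We insert this into \eqref{eq:sum}. Since $c_U(S)=\sigma_j\cdot w(T_j)$ by the choice of
$T_j$, we get
\[
\Phi(U)-\Phi(U')\le\frac{c_U(S)}{\sigma_j}+\frac2\ell\cdot\mu(S)
=w(T_j)+\frac2\ell\cdot\mu(S).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:total}]
Let $U_0:=\{v\in V:x(v)>0\}$. The sets deleted in the different iterations partition
$U_0$, and the selected sets partition $A$. Summing Lemma~\ref{lem:step} over all
iterations and using $\Phi(\emptyset)=0$ gives
\[
\Phi(U_0)\le w(A)+\frac2\ell\cdot\mu(U_0).
\]
Vertices outside $U_0$ have mass zero and contribute nothing to any degree. Hence
$\Phi(U_0)=\Phi(V)$ and $\mu(U_0)=\mu(V)$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
We use the standard conflict graph of a system of binary constraints, which also underlies
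the hardness reduction in \cite{LM}. Let $\Delta:=\lfloor d/2\rfloor\ge2$. There are finite
$\Delta$-regular graphs of arbitrarily large girth \cite{ES}. Let $H$ be one of girth
greater than $(2\Delta-1)p$, and call its vertices \emph{nodes}. Orient its edges
$e_1,\dots,e_m$ arbitrarily and put $q:=2^{m+1}$.

The vertices of $G$ are the pairs $(e_i,a)$ with $a\in\mathbb Z/q\mathbb Z$. We say that
$(e_i,a)$ \emph{lies over} $e_i$. It assigns the label $a$ to the tail of $e_i$ and the
label $a+2^i$ to its head. Two vertices of $G$ are adjacent if they assign different
labels to a common node. The $q$ vertices over one edge form a clique, and for each vertex
$v$, the set $N(v,V)$ lies over at most $2\Delta-1\le d-1$ edges. Hence $G$ is $d$-claw
free.

The vertices of an independent set lie over distinct edges and assign consistent labels.
If these edges contained a cycle, then adding the label differences along it would show
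that a non-empty signed sum of distinct numbers from $\{2^1,\dots,2^m\}$ is divisible by
$q$. This is impossible, as such a sum is non-zero and has absolute value less than $q$.
So the edges form a forest, and $w(A^*)<|V(H)|$.

On the other hand, $x\equiv1/q$ is feasible for $\LP(p)$. Indeed, if $|T|\le p$, then
$N(T,V)$ lies over a set $F$ of at most $(2\Delta-1)p$ edges, which is a forest by the
choice of $H$. We can therefore label the nodes such that for each $e_i\in F$, the label
of the head minus the label of the tail equals $2^i$. Add one uniformly random element of
$\mathbb Z/q\mathbb Z$ to all labels, and let $Q$ consist of the vertices in $N(T,V)$ that
agree with the resulting labeling. Then $Q$ is independent and contains each vertex of
$N(T,V)$ with probability $1/q$. The value of $x$ is
\[
m=\frac\Delta2\cdot|V(H)|>\frac{d-1}{4}\cdot w(A^*).\qedhere
\]
\end{proof}

\end{document}
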